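\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}

\numberwithin{equation}{section}

\begin{document}

\title[Volterra lattices]{Integrable Volterra lattices from affine Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized Volterra lattice attached by Bogoyavlensky to a simple Lie algebra is Liouville integrable in every type, the exceptional types included. The same holds for the lattice of any affine Dynkin diagram, twisted or not, with arbitrary coupling constants, and the integrals are polynomial. For the lattices of Bogoyavlensky and their untwisted affine extensions, we also lift the integrals to commuting elements of a Weyl algebra.
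\end{abstract}
\maketitle

\section{Introduction}
The Volterra lattice $\dot x_i=x_i(x_{i-1}-x_{i+1})$, like the Toda lattice, has an analog for every root system. These analogs were found by Bogoyavlensky \cite{bog} in 1988, and have the form
\begin{equation}
\label{volterra}
\dot b_i=\sum_j \frac{c_{ij}k_j}{b_j}.
\end{equation}
Here the $k_j$ are the coefficients of the highest root of a simple Lie algebra $\g$, and $c$ is a skew-symmetric matrix supported on the edges of its Dynkin diagram. The equations are Hamiltonian and admit a Lax pair in $\g$. Whether the Lax pair supplies \emph{enough} integrals is less clear than for the Toda lattice, since roughly half of the basic invariants of $\g$ vanish identically on the Lax matrix.

In this paper we show that it does, for every $\g$. We work with an arbitrary affine Dynkin diagram with marks $k_0,\dots,k_n$, and prove that (\ref{volterra}) is Liouville integrable by polynomial integrals for every skew-symmetric matrix $c$ supported on its edges. Bogoyavlensky's lattices are those in which the diagram is untwisted and the node $0$ is decoupled. The integrals of the $E_8$ lattice, for instance, come from the invariants of degrees $30$, $24$, $20$ and $18$.

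\bigskip

Earlier results concern the classical series. Type $A$ goes back to Kac and van Moerbeke \cite{KvM} and Moser \cite{moser}. Damianou and Fernandes \cite{DF} obtained Volterra lattices of classical type by reduction from Toda lattices, and Kouzaris \cite{kou} studied their Lax pairs and multi-Hamiltonian structures. Damianou and Kouzaris \cite{DK} related the lattice of type $D_n$ to a special case of Sklyanin's open chain \cite{skl}. Other Lotka--Volterra systems built from root systems appear in \cite{CDE}. To our knowledge, complete integrability had not been established in types $F_4$, $E_6$, $E_7$ and $E_8$, nor for the affine diagrams in general.

\bigskip

Commutativity of the integrals follows from the usual Adler--Kostant--Symes argument \cite{RSTS}, so the work lies in proving independence. We do not compute any invariants. Instead we set the variables $b_s$ equal to zero one at a time, along a sequence of pairwise non-adjacent nodes. For reasons of weight, each step kills one integral. A further integral survives provided that a certain homogeneous element of the loop algebra is not nilpotent, and in most cases this comes down to the fact that a traceless $2\times2$ matrix with three eigenlines is zero. The gradings involved are those of Kac \cite{kac} and Vinberg \cite{vin}; the gradings which contain non-nilpotent elements of degree one are classified in \cite{RLYG}, although we shall not need that classification.

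\bigskip

Here is the plan of the paper. Section 2 fixes notation for affine Lie algebras and defines the lattices. In section 3 we introduce the spectral integrals and show that they commute. Section 4 gives a criterion for a spectral integral to be nonzero on a coordinate subspace, and section 5 deduces integrability when the couplings away from the node $0$ are nonzero. That hypothesis is removed in section 6. Section 7 treats quantization, and section 8 writes out the integrals for $F_4$ and $E_6^{(1)}$.

\section{Affine Lie algebras and Volterra lattices.}
We begin by recalling what we need from \cite{kac}. Let $A=(a_{ij})_{i,j=0}^n$ be a generalized Cartan matrix of affine type. Distinct nodes $i,j$ are \emph{adjacent}, or span an \emph{edge}, if $a_{ij}\neq0$; a multiple bond counts as one edge. The nodes are numbered as in \cite[\S4.8]{kac}, except in types $E_n^{(1)}$. There the nodes $1,3,4,\dots,n$ form a chain, $2$ is attached to $4$, and $0$ is attached to $2$, $1$, $8$ for $n=6,7,8$ respectively. The \emph{marks} are the coprime positive integers $k_i$ with $\sum_ja_{ij}k_j=0$. We put
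$$
\delta=\sum_ik_i\alpha_i,\qquad h=\sum_ik_i,\qquad k(S)=\sum_{s\in S}k_s
$$
for any set of nodes $S$.

Let $\fL$ be the derived Kac--Moody algebra of $A$ modulo its center. It has Chevalley generators $e_i,f_i,\alpha_i^\vee$, with $[\alpha_i^\vee,e_j]=a_{ij}e_j$, and is graded by the root lattice. An element of the root lattice vanishes on all $\alpha_i^\vee$ exactly when it is an integer multiple of $\delta$.

By \cite[Theorems 7.4 and 8.3]{kac}, there are a simple Lie algebra $\g$, a diagram automorphism $\mu$ of $\g$, and a root of unity $\zeta$ of the same order as $\mu$, such that
$$
\fL=\{x\in\g[z^{\pm1}]\ |\ x(\zeta z)=\mu x(z)\}.
$$
In this realization one generator $e_i$, belonging to a node of mark $1$, has degree one in $z$, and the other $e_i$ are constant. The constant term of the Killing form is a nondegenerate invariant form $\langle\ ,\ \rangle$ on $\fL$, which pairs opposite root spaces. Averaging gives an orthogonal projection $\g[z^{\pm1}]\to\fL$ commuting with $\ad\fL$.

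We write $\fL=\bigoplus_r\fL_r$ for the principal grading, in which every $e_i$ has degree one, and $\fL_\pm=\bigoplus_{r>0}\fL_{\pm r}$. The $e_i$ form a basis of $\fL_1$, and we denote the dual basis of $\fL_{-1}$ by $\varphi_i$. The brackets $[e_i,e_j]$, one for each edge, form a basis of $\fL_2$.

\bigskip

\begin{defn}
A \emph{coupling matrix} is a complex skew-symmetric matrix $c=(c_{ij})_{i,j=0}^n$ such that $c_{ij}=0$ unless $i$ and $j$ are adjacent. The \emph{Volterra lattice} $V(A,c)$ is the system (\ref{volterra}) in the variables $b_0,\dots,b_n$.
\end{defn}

Thus $V(A,c)$ is the flow $\dot b_i=\{b_i,\log H\}$, where
$$
\{b_i,b_j\}=c_{ij},\qquad H=\prod_{i=0}^nb_i^{k_i}.
$$
In the variables $x_{ij}=c_{ij}/b_ib_j$ it becomes the Lotka--Volterra system
$$
\dot x_{ij}=-x_{ij}\sum_pk_p(x_{ip}+x_{jp}).
$$
Throughout, $2\nu$ denotes the rank of $c$. We call $V(A,c)$ \emph{Liouville integrable} if there are $n+1-\nu$ algebraically independent polynomials in $b$ which Poisson commute with each other and with $H$. A basis of $\ker c$ provides linear Casimir functions $Z_1,\dots,Z_\kappa$, where $\kappa=n+1-2\nu$, so we have to find $\nu$ more integrals.

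If $A$ is untwisted, $c_{0j}=0$ for all $j$, and $c_{ij}=\pm1$ on the remaining edges, then $b_0$ is a Casimir. Setting $b_0=1$ gives Bogoyavlensky's lattice for $\g$, up to the direction of time.

\section{Spectral integrals.}
The Lax matrix of $V(A,c)$ is
$$
L=B+C,\qquad B=\sum_ib_ie_i,
$$
where $C\in\fL_2$ is determined by $\langle C,[\varphi_i,\varphi_j]\rangle=c_{ij}$. The coefficient of $[e_i,e_j]$ in $C$ is a fixed nonzero multiple of $c_{ij}$.

Let $P$ be a homogeneous invariant polynomial on $\g$ of degree $d>0$, and for $x\in\fL$ expand $P(x(z))=\sum_lP_l(x)z^l$.

\begin{defn}
A \emph{spectral integral} is a polynomial $F(b)=P_l(B+C)$ with $l\geq1$. Its \emph{level} is the number $h-d/l$.
\end{defn}

\begin{prop}
\label{commute}
Any two spectral integrals Poisson commute, and the Hamiltonian flow of each of them is a Lax equation for $L$.
\end{prop}
\begin{proof}
Let $M\in\fL$ be the gradient of $P_l$ at $L$, that is, the projection to $\fL$ of $z^{-l}\nabla P(L(z))$. Invariance of $P$ gives $[M,L]=0$. Write $M=M_-+M_+$, with $M_-$ of negative and $M_+$ of nonnegative principal degree. The component of degree $-1$ is $M_{-1}=\sum_i(\partial F/\partial b_i)\varphi_i$. If $F'$ is a second spectral integral, with gradient $M'$, then
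$$
\{F,F'\}=\langle C,[M_{-1},M'_{-1}]\rangle=\langle L,[M_-,M'_-]\rangle=\langle L,[M_+,M'_+]\rangle=0.
$$
The second and fourth equalities hold because $L\in\fL_1\oplus\fL_2$. The third holds because $M$ and $M'$ commute with $L$.

The flow of $F$ is $\dot B=[M_{-1},C]$. The two sides of the identity $[M_-,L]=[L,M_+]$ lie in degrees $\leq1$ and $\geq1$ respectively, so both equal $[M_{-1},C]$. Hence $\dot L=[L,M_+]$.
\end{proof}

{\bf Remark.} A constant bracket on the degree one part of a graded Lie algebra arises in the same way for the Bloch--Iserles flow on symmetric matrices \cite{BBIMR}.

\bigskip

Now regard $P_l(B+C)$ as a polynomial in both the $b_i$ and the $c_{ij}$, and give these variables the weights $\alpha_i$ and $\alpha_i+\alpha_j$. Since $P_l$ is invariant under $\fL_0$, the weight of each monomial is a multiple of $\delta$, and the power of $z$ tells us which multiple. Therefore
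\begin{equation}
\label{weight}
\text{each monomial of $P_l(B+C)$ has $d$ factors and total weight $l\delta$.}
\end{equation}
Comparing heights, we see that $lh-d$ of the factors are couplings $c_{ij}$, and that $F$ is homogeneous of degree $2d-lh$ in $b$. In particular, a spectral integral of level $0$ is a constant multiple of $H^l$.

A set of nodes $S$ is \emph{independent} if no two of its elements are adjacent. For such a set we put
$$
W_S=\{b\in\bC^{n+1}\ |\ b_s=0\text{ for all }s\in S\}.
$$

\begin{prop}
\label{vanish}
If $S$ is independent, every spectral integral of level less than $k(S)$ vanishes on $W_S$.
\end{prop}
\begin{proof}
The coefficients of the roots $\alpha_s$, $s\in S$, in $l\delta$ add up to $l\,k(S)$. Each factor $c_{ij}$ contributes at most one to this sum, and a monomial has only $lh-d<l\,k(S)$ such factors. So every monomial contains some $b_s$ with $s\in S$.
\end{proof}

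\section{A nonvanishing criterion.}
We next look for integrals of level exactly $k(S)$ that survive on $W_S$. Fix an independent set $S$, and let $\fL=\bigoplus_r\fL^S_r$ be the grading in which $e_i$ has degree $0$ for $i\in S$ and degree $1$ otherwise. Let $C_S$ be the part of $C$ belonging to the edges which meet $S$. For $b\in W_S$ we have
$$
x:=B+C_S\in\fL_1^S,\qquad C-C_S\in\fL^S_2.
$$

\begin{prop}
\label{criterion}
Let $b\in W_S$, and suppose that no $y\in\fL_0^S$ satisfies $[y,x]=x$. Then some spectral integral of level $k(S)$ is nonzero at $b$. The polynomial $P$ defining it can be taken from any given set of basic invariants of $\g$.
\end{prop}
\begin{proof}
Suppose that all basic invariants vanish on $x(z)$. Then $x$ is a nilpotent element of $\g\otimes\bC(z)$, and the Jacobson--Morozov theorem gives $y\in\g\otimes\bC(z)$ with $[y,x]=x$. Expand $y$ in a Laurent series at $z=0$ and apply the averaging projection. We obtain a solution which is a formal sum of homogeneous elements of $\fL$. As $x$ lies in $\fL_1^S$, the component of this solution in the finite dimensional space $\fL_0^S$ is again a solution, contrary to the hypothesis.

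So $P_l(x)\neq0$ for some $l$ and some basic invariant $P$, of degree $d$ say. A monomial which is nonzero at $x$ has $d$ factors whose weights have $S$-degree one. By (\ref{weight}) it follows that $d=l(h-k(S))$. Thus $l\geq1$ and the level is $k(S)$.

Finally, a monomial which involves a coefficient of $C-C_S$, but no $b_s$ with $s\in S$, would have a weight of $S$-degree greater than $d$. Such monomials do not occur, and so $P_l(B+C)=P_l(x)\neq0$.
\end{proof}

To apply the criterion, we distinguish three kinds of nodes $i$ adjacent to $S$. We call $i$ a \emph{link} if it has exactly two neighbors $s,s'$ in $S$, and $a_{si}=a_{s'i}=-1$. If $i$ has exactly one neighbor $s$ in $S$, we call it a \emph{simple end} when $a_{si}=-1$, and a \emph{double end} when $a_{si}=-2$.

\begin{defn}
A nonempty independent set $S$ is \emph{admissible} for $c$ if the following conditions hold.
\begin{enumerate}
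\item The nodes of $S$ together with the links span a connected subdiagram.
\item The remaining nodes adjacent to $S$ are either
\begin{enumerate}
\item[(a)] three simple ends, or
\item[(b)] two simple ends with equal marks, or
\item[(c)] one simple end and one double end.
\end{enumerate}
\item The coupling is nonzero on each edge which meets $S$, except that in cases (a) and (b) it may vanish on the edge leading to one of the ends.
\end{enumerate}
The empty set is also declared admissible.
\end{defn}

\begin{prop}
\label{nonvanish}
If $S$ is admissible, there is a spectral integral of level $k(S)$, defined by a basic invariant, which is not identically zero on $W_S$.
\end{prop}
\begin{proof}
Since $S$ is independent,
$$
\fL_0^S=\mathfrak z\oplus\bigoplus_{s\in S}\mathfrak{sl}(U_s),\qquad
\mathfrak z=\{t\in\fL_0\ |\ \alpha_s(t)=0\text{ for }s\in S\}.
$$
Here $\mathfrak{sl}(U_s)$ is spanned by $e_s,f_s,\alpha_s^\vee$, and $U_s$ is its two dimensional representation. Let $u_s\in U_s$ be a lowest weight vector, and put $v_s=e_su_s$.

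For $i\notin S$, the element $e_i$ is a lowest weight vector of weight $a_{si}$ for each $\mathfrak{sl}(U_s)$. It therefore generates a module
$$
V_i\simeq\bigotimes_{s\in S}\operatorname{Sym}^{-a_{si}}U_s .
$$
The sum of the $V_i$ is direct, and $x=\sum_{i\notin S}x_i$ with $x_i\in V_i$. If $i$ is not adjacent to $S$, then $x_i=b_ie_i$. Otherwise
$$
x_i=\begin{cases}
b_i\,u_s\otimes u_{s'}+\gamma_{si}\,v_s\otimes u_{s'}+\gamma_{s'i}\,u_s\otimes v_{s'}&\text{for a link,}\\
b_iu_s+\gamma_{si}v_s&\text{for a simple end,}\\
u_s\,(b_iu_s+\gamma_{si}v_s)&\text{for a double end,}
\end{cases}
$$
where $\gamma_{si}$ is a nonzero multiple of $c_{si}$.

Take $b\in W_S$ generic, and suppose that $y=t+\sum_sy_s$, with $t\in\mathfrak z$ and $y_s\in\mathfrak{sl}(U_s)$, satisfies $[y,x]=x$. The element $t$ acts on $V_i$ by the scalar $t_i=\alpha_i(t)$, and $\delta(t)=0$. Hence
\begin{equation}
\label{eigen}
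\Big(\sum_sy_s\Big)x_i=(1-t_i)x_i\quad(i\notin S),\qquad\sum_{i\notin S}k_it_i=0.
\end{equation}
If $i$ is not adjacent to $S$, the first equation gives $t_i=1$. For $S=\emptyset$ this already contradicts the second.

If $i$ is a link, the tensor $x_i$ is nondegenerate. Contracting it with the invariant skew form of $U_s$ gives an isomorphism $\phi:U_s\to U_{s'}$, which carries $\bC u_s$ to $\bC u_{s'}$. Equation (\ref{eigen}) reads
$$
y_{s'}-\phi y_s\phi^{-1}=(1-t_i)\,\mathrm{id}.
$$
Taking traces, we find $t_i=1$ and $y_{s'}=\phi y_s\phi^{-1}$. By condition (1), we can use these isomorphisms to identify all the $U_s$ with one plane $U$. All the $y_s$ then become one traceless operator $Y$, and all the lines $\bC u_s$ become one line $\bC u$. The identification depends only on the variables $b_i$ at the links.

A simple end $i$ gives an eigenvector $x_i$ of $Y$ with eigenvalue $1-t_i$. A double end gives two eigenlines of $Y$, namely the two distinct factors of $x_i$. By condition (3), at most one of all these lines equals $\bC u$. Each of the others runs through all lines different from $\bC u$ as its own variable $b_i$ varies. For generic $b$ the lines are therefore distinct.

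In cases (a) and (c) the operator $Y$ has three eigenlines, so $Y=0$ and all $t_i$ equal $1$. In case (b) the two ends $i,i'$ give a basis of eigenvectors, so $t_i+t_{i'}=2$, while $k_i=k_{i'}$. In all three cases
$$
\sum_{i\notin S}k_it_i=\sum_{i\notin S}k_i>0,
$$
which contradicts (\ref{eigen}). The result now follows from Proposition \ref{criterion}.
\end{proof}

Taking $S=\emptyset$, we see that a nonzero multiple of some power $H^l$ is a spectral integral. Together with Proposition \ref{commute} this gives

\begin{cor}
\label{conserved}
Every spectral integral commutes with $H$, and $V(A,c)$ is a Lax equation for $L$.
\end{cor}

\section{Complete integrability.}
In this section we assume that
\begin{equation}
\label{star}
c_{ij}\neq0\text{ on every edge which does not contain the node }0.
\end{equation}
The couplings $c_{0j}$ are arbitrary, so Bogoyavlensky's lattices are included.

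\begin{prop}
\label{sequence}
Under the assumption (\ref{star}), there are distinct nodes $s_1,\dots,s_\nu$ such that, with $S_m=\{s_1,\dots,s_m\}$:
\begin{enumerate}
\item[(i)] the set $S_\nu$ is independent;
\item[(ii)] the sets $S_m$ with $0\leq m<\nu$ are admissible;
\item[(iii)] the rows of $c$ indexed by $S_\nu$ are linearly independent.
\end{enumerate}
\end{prop}
\begin{proof}
If $n\leq2$ then $\nu\leq1$. There is nothing to prove for $\nu=0$, and for $\nu=1$ we let $s_1$ index any nonzero row. So let $n\geq3$.

Property (iii) is clear if $c$ is invertible. It also holds whenever the $s_m$ are different from $0$ and have distinct neighbors $s'_m\neq0$. Indeed, the diagram with the node $0$ removed has no cycles, so the minor with rows $s_m$ and columns $s'_m$ has just one nonzero term. In each case below we list the $s_m$ and $s'_m$. Property (i) will be evident, and in checking (ii) we let $1\leq m<\nu$.

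\smallskip

\emph{Types $A_n^{(1)}$ and $D_{n+1}^{(2)}$.} The diagram is a cycle or a chain, and all marks are $1$. Take $s_m=2m-1$. The set $S_m$ has the simple ends $0$ and $2m\leq n-1$, so it is of kind (b). Either $2\nu=n+1$ and $c$ is invertible, or we may take $s_m'=2m$.

\smallskip

\emph{Types $B_n^{(1)}$, $A_{2n-1}^{(2)}$ and $D_n^{(1)}$.} The nodes $0$ and $1$ are leaves attached to $2$. Their rows are proportional, so $2\nu\leq n$. In type $D_n^{(1)}$ the rows $n-1$ and $n$ are proportional as well, so $2\nu\leq n-1$. Take $s_m=2m$ and $s'_m=2m-1$. The set $S_m$ has the simple ends $0$, $1$ and $2m+1$, so it is of kind (a).

\smallskip

\emph{Types $C_n^{(1)}$ and $A_{2n}^{(2)}$.} The diagram is a chain with $a_{n-1,n}=-2$. Take $s_m=n+1-2m$. The set $S_m$ has the double end $n$ and the simple end $n-2m\geq1$, so it is of kind (c). Either $c$ is invertible, or $s_\nu\geq1$ and we may take $s'_m=s_m+1$.

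\smallskip

\emph{Exceptional types.} The data are as follows.
$$
\begin{array}{c|l|l|l}
\text{type}&s_m&s'_m&\text{ends of }S_1;\ S_2;\ S_3\\ \hline
F_4^{(1)}&3,1&4,2&4,\ 2\text{ (double)}\\
E_6^{(2)}&2,4&1,3&1,\ 3\text{ (double)}\\
E_6^{(1)}&4,6,1&2,5,3&2,3,5;\quad 2,3\\
E_7^{(1)}&4,6,1&2,5,3&2,3,5;\quad 2,3,7\\
E_8^{(1)}&4,6,8,1&2,5,7,3&2,3,5;\quad 2,3,7;\quad 2,3,0
\end{array}
$$
The only set of kind (b) is $S_2$ in type $E_6^{(1)}$, where $k_2=k_3=2$. Each list has at least $\nu$ terms. In type $E_7^{(1)}$ this is because every edge meets $\{1,4,6\}$, so that $\rk c\leq6$. In the other types it follows from $2\nu\leq n+1$.
\end{proof}

\begin{thm}
\label{main}
Let $A$ be of any affine type, and let $c$ satisfy (\ref{star}). Then there are spectral integrals $F_1,\dots,F_\nu$, with $F_m$ of level $k(S_{m-1})$, such that
$$
F_1,\dots,F_\nu,Z_1,\dots,Z_\kappa
$$
are algebraically independent. Consequently $V(A,c)$ is Liouville integrable.
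\end{thm}
\begin{proof}
Put $W_m=W_{S_m}$, so that $\bC^{n+1}=W_0\supset W_1\supset\dots\supset W_\nu$. By Proposition \ref{nonvanish} there is a spectral integral $F_m$ of level $k(S_{m-1})$, defined by a basic invariant, which is not identically zero on $W_{m-1}$. By Proposition \ref{vanish} it vanishes on $W_m$.

We show by descending induction on $m$ that the restrictions to $W_m$ of
$$
F_{m+1},\dots,F_\nu,Z_1,\dots,Z_\kappa
$$
are algebraically independent. By property (iii), no nonzero linear Casimir is a combination of the $b_s$ with $s\in S_\nu$. So the $Z_a$ remain linearly independent on $W_\nu$, which is the case $m=\nu$.

Assume the claim for some $m\geq1$, and suppose that a nonzero polynomial $\Phi$ satisfies $\Phi(F_m,\dots,F_\nu,Z)=0$ on $W_{m-1}$. The ring $\bC[W_{m-1}]$ is a domain in which $F_m\neq0$, so we may assume that $\Phi$ is not divisible by its first variable. Restriction to $W_m$ then gives the nontrivial relation $\Phi(0,F_{m+1},\dots,F_\nu,Z)=0$, a contradiction.

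The case $m=0$ is the asserted independence. Integrability follows from Proposition \ref{commute} and Corollary \ref{conserved}.
\end{proof}

In untwisted type, $h$ is the Coxeter number of $\g$, and so every basic invariant has degree $d\leq h$. Since $F_m$ is not constant we have $2d-lh>0$, which forces $l=1$. Thus
\begin{equation}
\label{untwisted}
F_m=P_1(B+C)\quad\text{for a basic invariant $P$ of degree }\ d_m=h-k(S_{m-1}).
\end{equation}
If moreover $c_{0j}=0$ for all $j$, then (\ref{weight}) shows that $F_m$ is $b_0$ times a polynomial in $b_1,\dots,b_n$. So no independence is lost by fixing the Casimir $b_0=1$, and we obtain

\begin{cor}
\label{bogo}
Bogoyavlensky's Volterra lattice is Liouville integrable for every simple Lie algebra $\g$. A complete commuting family consists of the linear Casimirs and the integrals (\ref{untwisted}).
\end{cor}

In the exceptional types the degrees are the following. The last column includes the variable $b_0$.
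$$
\begin{array}{c|c|l|l}
\g&\nu&d_m&\deg F_m\\ \hline
G_2&1&6&6\\
F_4&2&12,\ 8&12,\ 4\\
E_6&3&12,\ 9,\ 8&12,\ 6,\ 4\\
E_7&3&18,\ 14,\ 12&18,\ 10,\ 6\\
E_8&4&30,\ 24,\ 20,\ 18&30,\ 18,\ 10,\ 6
\end{array}
$$

\bigskip

{\bf Remark.} The basic invariants may be chosen real on the split real form of $\g$. For real $c$, the integrals (\ref{untwisted}) then have real coefficients.

\section{Deleting edges.}
Without the assumption (\ref{star}), the sets used above need not be admissible. Integrability can nevertheless be recovered by a degeneration. By the \emph{support} of $c$ we mean the graph formed by the edges on which $c_{ij}\neq0$.

\begin{prop}
\label{delete}
Suppose that the support of $c$ has no cycles and that $V(A,c)$ is Liouville integrable. Let $c'$ be obtained from $c$ by replacing a nonzero pair of entries $c_{pq},c_{qp}$ by zero. Then $V(A,c')$ is Liouville integrable.
\end{prop}
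\begin{proof}
Write $c=c'+c''$, and split the bracket accordingly as $\{\ ,\ \}'+\{\ ,\ \}''$. Put $w_i=(-1)^{\operatorname{dist}(p,i)}$ if $i$ lies in the component of $p$ in the support of $c'$, and $w_i=0$ otherwise. Grade polynomials and differential forms by giving $b_i$ and $db_i$ the degree $w_i$. Then $\{\ ,\ \}'$ preserves degrees, while $\{\ ,\ \}''$ lowers them by one. Let $w(f)$ be the top degree occurring in $f$, and let $f^0$ and $f^1$ be the components of degrees $w(f)$ and $w(f)-1$.

Let $f_1,\dots,f_N$, with $N=n+1-\nu$, be independent commuting integrals of $V(A,c)$. We first arrange that the $f_a^0$ are algebraically independent. This is Ziglin's lemma \cite{zig}, whose proof we recall. Consider the nonnegative integer
$$
\Delta=\sum_aw(f_a)-w(df_1\wedge\dots\wedge df_N).
$$
Suppose that the $f_a^0$ satisfy a relation $\Phi$. Choose it of least total degree, and homogeneous, of weight $\omega$ say, for the weights $w(f_a)$. After renumbering, $\Phi$ involves its last variable, and then $(\partial_N\Phi)(f^0)\neq0$ by minimality. Hence
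$$
w\big(\Phi(f)\big)<\omega,\qquad w\big((\partial_N\Phi)(f)\big)=\omega-w(f_N).
$$
Replacing $f_N$ by $\Phi(f)$ multiplies $df_1\wedge\dots\wedge df_N$ by $(\partial_N\Phi)(f)$, and so strictly decreases $\Delta$. After finitely many steps no relation remains.

The two top components of the equation $\{f_a,f_{a'}\}=0$ are
\begin{equation}
\label{orders}
\{f_a^0,f_{a'}^0\}'=0,\qquad
\{f_a^0,f_{a'}^0\}''+\{f_a^1,f_{a'}^0\}'+\{f_a^0,f_{a'}^1\}'=0.
\end{equation}
Likewise $\{f_a^0,H\}'=0$, since $H$ is a monomial.

The matrix $c'$ is a limit of matrices congruent to $c$, and $c''$ has rank two. So $\rk c'$ is $2\nu$ or $2\nu-2$. In the first case the $f_a^0$ already form a complete family.

In the second case we need one more integral. We have $\dim\ker c'=\dim\ker c+2$, and a vector $\xi\in\ker c'$ with $\xi_p=\xi_q=0$ lies in $\ker c$. Therefore $\xi\mapsto(\xi_p,\xi_q)$ maps $\ker c'$ onto $\bC^2$, and the form $c''$ does not vanish on $\ker c'$. Let $\Lambda$ be the span of the $df_a^0$ at a point where they are independent. Taking linear combinations of the second equation in (\ref{orders}) at this point, we see that $c''$ vanishes on $\Lambda\cap\ker c'$. Thus $\ker c'\not\subset\Lambda$, and some linear Casimir of $c'$ is independent of the $f_a^0$. Adjoining it gives the required $N+1$ integrals.
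\end{proof}

\begin{thm}
\label{all}
The lattice $V(A,c)$ is Liouville integrable for every affine generalized Cartan matrix $A$ and every coupling matrix $c$.
\end{thm}
\begin{proof}
If the diagram is a tree, $c$ is obtained by deleting edges from a matrix of full support. The result then follows from Theorem \ref{main} and Proposition \ref{delete}.

Otherwise the diagram is a cycle. If $c$ has full support, Theorem \ref{main} applies. If not, we rotate the diagram so that $c_{0n}=0$. Then $c$ is obtained by deleting edges from a matrix whose support is the chain $0,1,\dots,n$. That matrix satisfies (\ref{star}), and we conclude as before.
\end{proof}

\section{Quantization.}
Let $\mathcal W_c$ be the algebra with generators $\hat b_0,\dots,\hat b_n$ and relations $[\hat b_i,\hat b_j]=c_{ij}$. It is the tensor product of the Weyl algebra in $\nu$ variables with the polynomial algebra on the central linear elements $\hat Z_1,\dots,\hat Z_\kappa$. We filter it by degree in the $\hat b_i$, so that principal symbols are polynomials in $b$.

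In this section $A$ is untwisted. We shall use the theorem of Feigin and Frenkel \cite{FF} on the center at the critical level, in the following form; see \cite[Chapters 3, 4 and \S9.5]{fre}. Let $\mathbb M=U(\fL_-)v$ be a Verma module of critical level over the affine Kac--Moody algebra, and identify $S(\fL_-)$ with the polynomial functions on $\fL_+$. To the basic invariants $P$ there correspond pairwise commuting module endomorphisms $v\mapsto u_Pv$ of $\mathbb M$, given by modes of the Segal--Sugawara fields. The element $u_P\in U(\fL_-)$ has weight $-\delta$ and Poincar\'e--Birkhoff--Witt degree $\deg P$, and its symbol is the restriction of $P_1$ to $\fL_+$.

\begin{thm}
Let $A$ be untwisted and let $c$ satisfy (\ref{star}). Then there are pairwise commuting elements $\hat F_1,\dots,\hat F_\nu$ of $\mathcal W_c$ whose principal symbols are the integrals (\ref{untwisted}). Together with $\hat Z_1,\dots,\hat Z_\kappa$ they are algebraically independent.
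\end{thm}
\begin{proof}
The module $\mathbb M$ is free over $U(\fL_-)$, so the elements $u_P$ commute with one another. There is a homomorphism $\pi:U(\fL_-)\to\mathcal W_c$ given by
$$
\pi(\varphi_i)=\hat b_i,\qquad\pi(y)=\langle C,y\rangle\quad\text{for }y\in\fL_{-r},\ r\geq2.
$$
Put $\hat F_m=\pi(u_P)$, with $P$ as in (\ref{untwisted}). These elements commute.

Write $u_P$ as a combination of ordered monomials in root vectors. Each has $e\leq d_m$ factors and principal degree $-h$. A monomial is killed by $\pi$ unless all its factors lie in $\fL_{-1}$ or $\fL_{-2}$, and in that case exactly $2e-h$ of them lie in $\fL_{-1}$. So $\hat F_m$ has degree at most $2d_m-h$, and only the monomials with $e=d_m$ contribute in this degree. Their contribution is $P_1(B+C)=F_m$. Algebraic independence follows from that of the symbols.
\end{proof}

\section{Examples.}
Consider first Bogoyavlensky's lattice of type $F_4$, with $b_0=1$ and $c_{12}=c_{23}=c_{34}=1$:
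$$
\dot b_1=\frac3{b_2},\qquad\dot b_2=\frac4{b_3}-\frac2{b_1},\qquad
\dot b_3=\frac2{b_4}-\frac3{b_2},\qquad\dot b_4=-\frac4{b_3}.
$$
Here $H=b_1^2b_2^3b_3^4b_4^2$. By (\ref{weight}), the second integral is quadratic in $b_1,b_3$ and linear in $b_2,b_4$. The condition $\dot F_2=0$ determines such a polynomial up to a scalar, and gives
$$
F_2=b_1^2b_2+(b_1+b_3)^2b_4.
$$
The flag in the proof of Theorem \ref{main} is visible in this formula. The function $H$ vanishes when $b_3=0$. The function $F_2$ survives there, and vanishes when $b_3=b_1=0$.

\bigskip

The lattice of type $E_6^{(1)}$ with all couplings nonzero consists of three chains meeting at a junction. Write $p$ for the variable at the central node, and $q_a$, $r_a$ ($a=1,2,3$) for the variables of marks $2$ and $1$ on the three legs. With $\{p,q_a\}=\{q_a,r_a\}=1$, the equations are
$$
\dot p=\sum_a\frac2{q_a},\qquad\dot q_a=\frac1{r_a}-\frac3p,\qquad\dot r_a=-\frac2{q_a}.
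$$
The Casimir is $p+r_1+r_2+r_3$, and $H=p^3\prod_aq_a^2r_a$. Put $q_{ab}=q_a-q_b$. Direct differentiation shows that the polynomials
\begin{gather*}
r_1r_2r_3\,q_{12}q_{23}q_{31}-p\,\big(r_1r_2q_1q_2q_{12}+r_2r_3q_2q_3q_{23}+r_3r_1q_3q_1q_{31}\big),\\
p\sum_ar_aq_a^2+\sum_{a<b}r_ar_b\,q_{ab}^2
\end{gather*}
are conserved. Their degrees are $6$ and $4$, in agreement with the table following Corollary \ref{bogo}.

\end{document}
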